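\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{crlr}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Coind}{Coind}

\title{Weak commutativity, residual finiteness and linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sidki's group $\chi(G)$ is generated by two copies $G$ and $G^\psi$ of a group, with each $g$ required to commute with $g^\psi$. We prove that $\chi(G)$ is residually finite whenever $G$ is finitely presented, residually finite and good in dimension $2$ in the sense of Serre. If $G$ is virtually compact special, we show that $\chi(G)$ embeds in a finite product of linear groups, and we determine exactly when it is linear over $\C$ and over $\Z$. For every finitely generated residually finite $G$, the finite residual of $\chi(G)$ is central. It can be non-trivial even if $G$ is a finitely presented subgroup of $\GL_n(\Z)$ with residually finite exterior square. The proofs rest on an exact sequence involving the Alexander module and the third homology of $G$. This also decides when the abelian kernel $W$ of the construction is finitely generated, for groups and for Lie algebras.
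\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $g\mapsto g^\psi$ be an isomorphism onto a second copy $G^\psi$. The weak commutativity group of $G$, introduced by Sidki \cite{Sid}, is
\[\chi(G)=\langle G,G^\psi \mid [g,g^\psi]=1 \text{ for all } g\in G\rangle .\]
Its analogue for Lie algebras was developed by Mendon\c ca \cite{Men1,Men2}. Much of the work on $\chi(G)$ asks which properties it inherits from $G$. For example, the following classes are closed under $\chi$:
\begin{enumerate}
\item finite groups and solvable groups \cite{Sid};
\item finitely generated nilpotent groups \cite{GRS} and polycyclic-by-finite groups \cite{LO};
\item finitely presented groups \cite{BK1}, and those among them with solvable word problem \cite{BK2}.
\end{enumerate}
This article treats two properties missing from the list, residual finiteness and linearity.

The difficulty lies in one abelian subgroup. Define $\alpha:\chi(G)\to G$, $\beta:\chi(G)\to G^2$ and $\rho:\chi(G)\to G^3$ by
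\begin{gather*}
\alpha(g)=\alpha(g^\psi)=g,\qquad \beta(g)=(g,1),\qquad \beta(g^\psi)=(1,g),\\
\rho(g)=(g,g,1),\qquad \rho(g^\psi)=(1,g,g).
\end{gather*}
Their kernels are denoted by $L=L(G)$, $D=D(G)$ and $W=W(G)=L\cap D$. Sidki showed that $[L,D]=1$, so $W$ is abelian. It contains the normal subgroup $R=R(G)=[G,L,G^\psi]$. The quotient $W/R$ is the Schur multiplier $H_2(G)$ \cite{Sid,Roc}, and $D/R$ is the non-abelian exterior square $G\wedge G$. The subgroup $R$ is much less well understood; see \cite[Theorem C]{BK2} and \cite{BOO} for partial descriptions.

Residual finiteness was recently taken up by Anjos Teixeira, Barroso Rocha and Kochloukova \cite{TRK}. Call $G$ \emph{$2$-good} if $H^2(\widehat G,V)\to H^2(G,V)$ is bijective for every finite $G$-module $V$, where $\widehat G$ is the profinite completion. They prove that $G\wedge G$ is residually finite if $G$ is residually finite and $2$-good and $H_2(G)$ is finitely generated. For $\chi(G)$ itself they obtain residual finiteness when $G$ is finitely presented and metabelian. Our first theorem treats $\chi(G)$ in general.

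\begin{theorem}\label{ThmRF}
Let $G$ be a finitely generated, residually finite, $2$-good group with $H_2(G)$ finitely generated. Then $\chi(G)$ is residually finite, and so is its quotient by any normal subgroup contained in $W(G)$.

Moreover, a finitely presented group is residually finite and $2$-good if and only if this conclusion holds for all its subgroups of finite index.
\end{theorem}

The theorem applies to braid groups and (finitely generated free)-by-cyclic groups \cite[I.2.6]{Ser}, to fundamental groups of compact $3$-manifolds \cite{AFW}, and to virtually compact special groups \cite{HW,Sch}. The last class contains finitely generated free groups and right-angled Artin groups, surface groups, and all hyperbolic groups acting geometrically on CAT(0) cube complexes \cite{Ago}.

For that class we also settle the question of linearity. Put $Q=G/G'$ and $\Lambda=\Z Q$. Let $I_G$ be the augmentation ideal of $\Z G$ and let $A=A(G)=I_G\otimes_{\Z G}\Lambda$ be the \emph{Alexander module}. The natural map $\partial:A\to\Lambda$ extends to a Koszul differential on the exterior algebra of $A$ over $\Lambda$, and we set
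\[T=T(G)=\ext3A\big/\partial\big(\ext4A\big).\]
If $G$ has $n$ generators, let $\mf e(G)\subseteq\Lambda$ be its second elementary ideal, generated by the $(n-2)$-minors of the Alexander matrix. Both objects can be read off from a presentation of $G$. A group is \emph{quasi-linear} if it embeds in a finite product of groups $\GL_{n_i}(k_i)$, with each $k_i$ a field.

\begin{theorem}\label{ThmLin}
Let $G$ be virtually compact special. Then $\chi(G)$ is quasi-linear. Furthermore:
\begin{enumerate}
\item $\chi(G)$ is linear over $\C$ if and only if it is virtually torsion-free, if and only if the torsion subgroup of $T(G)$ is finite;
\item $\chi(G)$ is linear over $\Z$ if and only if $W(G)$ is finitely generated, if and only if the additive group of $\Lambda/\mf e(G)$ is finitely generated.
\end{enumerate}
\end{theorem}

For instance, $\chi(G)$ is linear over $\C$ for free groups of finite rank and for orientable surface groups, whereas $\chi(\Z^3*\Z)$ is not linear over any field.

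Without cohomological hypotheses, both properties are still preserved modulo a central subgroup.

\begin{theorem}\label{ThmZ}
The subgroup $Z=W\cap D'$ is central in $\chi(G)$ and is a quotient of $H_2(G')$. If $G$ is finitely generated and residually finite (resp.\ quasi-linear), then $\chi(G)/Z$ is residually finite (resp.\ quasi-linear).
\end{theorem}

The subgroup $Z$ cannot be dropped. For $G=\mathrm{Sp}_{2g}(\Z)$ with $g\geq4$, the group $D$ is the universal central extension of $G$, which is not residually finite by Deligne's theorem \cite{Del}. That failure is already visible in $G\wedge G$. We find a second obstruction, in the third homology, which the exterior square does not detect.

\begin{theorem}\label{ThmEx}
There is a finitely presented group $G$, linear over $\Z$, such that $\chi(G)/R(G)$ and $G\wedge G$ are residually finite but $\chi(G)$ is not.
\end{theorem}

The tool behind these results is a presentation of $R(G)$.

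\begin{theorem}\label{ThmSeq}
For every group $G$ there is a natural exact sequence
\[H_3(G)\xrightarrow{\ \kappa\ }T(G)\xrightarrow{\ \tau\ }W(G)\longrightarrow H_2(G)\longrightarrow0,\]
where $\tau$ is $\Lambda$-linear and has image $R(G)$.
\end{theorem}

Kochloukova and Sidki \cite{KS} proved that $W(G)$ is finitely generated if $G$ is of type $FP_2$ and $G'/G''$ is finitely generated. The sequence gives a necessary and sufficient condition.

\begin{crlr}\label{CorFG}
Let $G$ be finitely generated. Then $W(G)$ is finitely generated if and only if $H_2(G)$ and the additive group of $\Lambda/\mf e(G)$ are finitely generated.
\end{crlr}

In the last section we prove the analogues of Theorem \ref{ThmSeq} and Corollary \ref{CorFG} for Lie algebras. For finitely generated $\mf g$, this answers the question raised in \cite{Men2} of when $W(\mf g)$ is finite-dimensional.

\section{Preliminaries}

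We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and longer commutators are left-normed. Homology has integer coefficients unless others are shown.

Besides the results quoted above, we use from \cite{Sid} that $D$ is generated by the elements $[x,y^\psi]$ and that $[x,y^\psi]=[x^\psi,y]$. Since $[L,D]=1$, the elements $g$ and $g^\psi$ act in the same way on $D$. Since $\chi(G)/LD\simeq Q$, both $W$ and $D/D'$ are $\Lambda$-modules. Note also that a homomorphism from $\chi(G)$ to a finite group factors through $\chi(G/U)$ for some normal subgroup $U$ of finite index.

\subsection{The Alexander module}
Put $dg=(g-1)\otimes1\in A$, so that $\partial(dg)=g-1$ and $d(xy)=y\,dx+dy$. The map $d$ is the universal derivation from $G$ to a $\Lambda$-module. Its restriction to $G'$ is a homomorphism with kernel $G''$ (the Magnus embedding). If $G$ is free on elements $x_i$, then $A$ is free on the $dx_i$.

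We extend $\partial$ to the exterior algebra by the rule
\begin{equation}\label{leibniz}
\partial(\xi\wedge a)=\partial(a)\xi-\partial(\xi)\wedge a\qquad(a\in A).
\end{equation}
With this convention,
\begin{equation}\label{dcomm}
\begin{split}
d[x,y]&=(y-1)dx-(x-1)dy=\partial(dx\wedge dy),\\
d(x^z)&=z\,dx-(x-1)dz.
\end{split}
\end{equation}
Let $I$ be the augmentation ideal of $\Lambda$. By \eqref{leibniz}, the kernel of $\partial:T\to\ext2A$ is annihilated by $I$.

\begin{lemma}\label{kerT}
For $U$ normal in $G$, the map $T(G)\to T(G/U)$ is onto. Its kernel is the submodule generated by the elements $du\wedge dx\wedge dy$, with $u\in U$ and $x,y\in G$.
\end{lemma}

\begin{proof}
We have $(u-1)dx=(x-1)du-d[u,x]$, so $U$ acts trivially on $A/\Lambda\,dU$. By the universal property, this quotient is $A(G/U)$. Now take exterior powers.
\end{proof}

Suppose that $G$ is finitely generated. Then $\Lambda$ is Noetherian, and $\Lambda/\mf m^k$ is finite for every maximal ideal $\mf m$. By Krull's intersection theorem, each non-zero element of a finitely generated $\Lambda$-module $Y$ survives in $Y/\mf aY$ for some ideal $\mf a$ of finite index. In particular $\Aut_\Lambda(Y)$ is residually finite. We also use Wehrfritz's theorem \cite{Weh} that the automorphism group of a finitely generated module over a commutative Noetherian ring is quasi-linear.

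\begin{lemma}\label{tors}
Let $G$ be finitely generated, and let $Y\to Y'$ be a map of finitely generated $\Lambda$-modules whose kernel and cokernel are finitely generated groups. Then $Y$ has finite torsion subgroup if and only if $Y'$ does.
\end{lemma}

\begin{proof}
If the torsion subgroup of $Y'$ is finite, then that of $Y$ is finitely generated, hence finite. Conversely, the torsion subgroup of $Y'$ is a finitely generated submodule, so it has some finite exponent $e$. Let $Y_1$ be its preimage. Multiplication by $e$ maps $Y_1$ into the kernel of $Y\to Y'$, with finite kernel. So $Y_1$ is a finitely generated group, and therefore so is the torsion subgroup of $Y'$.
\end{proof}

\subsection{Exterior products}\label{BL}
Let $G=F/N$ with $F$ free. The group $N\wedge F$ is generated by symbols $n\wedge f$, with $n\in N$ and $f\in F$, subject to $n\wedge n=1$ and
\[nm\wedge f=(n^m\wedge f^m)(m\wedge f),\qquad n\wedge fg=(n\wedge g)(n^g\wedge f^g).\]
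By Brown--Loday \cite{BrL} and Ellis \cite{Ell}, the kernel of the commutator map $N\wedge F\to[N,F]$ is naturally isomorphic to $H_3(G)$.

\subsection{Good groups}
Let $G$ be finitely generated. A finite-dimensional $\Q G$-module is \emph{virtually unipotent} if a subgroup of finite index acts on it by unitriangular matrices in some basis. This property is preserved by subquotients, extensions, duals, tensor products and coinduction from subgroups of finite index.

Let $\mc O(G)$ be the algebra of functions $G\to\Q$ that are matrix coefficients of such modules. It is a union of virtually unipotent submodules for the action $(gf)(x)=f(xg)$.

\begin{lemma}\label{O}
\begin{enumerate}
\item If $V$ is virtually unipotent, then $V\otimes\mc O(G)\simeq\mc O(G)^{\dim V}$.
\item If $H\leq G$ has finite index, then $H^*(G,\mc O(G))\simeq H^*(H,\mc O(H))$.
\item $H^1(G,\mc O(G))=0$.
\item If $G$ is virtually nilpotent, then $H^n(G,\mc O(G))=0$ for all $n\geq1$.
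\end{enumerate}
\end{lemma}

\begin{proof}
(1) Send a $V$-valued function $f$ to the function $x\mapsto xf(x)$.

(2) The map $f\mapsto(x\mapsto(xf)|_H)$ identifies $\mc O(G)$ with $\Coind_H^G\mc O(H)$. Apply Shapiro's lemma.

(3) As $G$ is finitely generated, a cocycle $c$ has values in a finite-dimensional submodule $V$. The function $f(x)=c(x)(1)$ satisfies $gf-f=c(g)$. So $V+\Q f$ is virtually unipotent, and $f\in\mc O(G)$.

(4) For a finitely generated torsion-free nilpotent group $H$, the matrix coefficients of unipotent modules form the ring $\mathrm{Pol}(H)$ of polynomials in Mal'cev coordinates. The last element $z$ of a Mal'cev basis is central and shifts the last coordinate by $1$. Thus $z-1$ is onto on $\mathrm{Pol}(H)$, with kernel $\mathrm{Pol}(H/\langle z\rangle)$. By induction and the Lyndon--Hochschild--Serre (LHS) spectral sequence, $H^n(H,\mathrm{Pol}(H))=0$ for $n\geq1$. Now $\mc O(G)$ is the directed union of the modules $\Coind_H^G\mathrm{Pol}(H)$, over such normal subgroups $H$ of finite index. Cohomology commutes with this union because $G$ is of type $FP_\infty$.
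\end{proof}

We work with a family $\mc U$ of normal subgroups and a category $\mc M$ of $G$-modules, in two settings:
\begin{itemize}
\item[(F)] $U\in\mc U$ if $G/U$ is finite, and $\mc M$ consists of the finite modules;
\item[(N)] $U\in\mc U$ if $G/U$ is virtually nilpotent, and $\mc M$ consists of the virtually unipotent modules.
\end{itemize}
Put $h^n(V)=\varinjlim H^n(G/U,V)$, where $U$ runs over the members of $\mc U$ acting trivially on $V$. Let $\iota^n:h^n(V)\to H^n(G,V)$ be inflation. A class with coefficients in $V$ is \emph{effaceable} if it is killed by some embedding $V\to V'$ in $\mc M$. In setting (F) the next lemma is due to Serre \cite[I.2.6]{Ser}.

\begin{lemma}\label{shift}
In either setting:
\begin{enumerate}
\item if all classes in $H^2(G,V)$ are effaceable, then $\iota^2$ is bijective for $V$;
\item if $\iota^2$ is bijective for all $V\in\mc M$, then $\iota^3$ is injective for all $V\in\mc M$.
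\end{enumerate}
\end{lemma}

\begin{proof}
A $1$-cocycle defines an affine action on $V$ whose kernel lies in $\mc U$, so $\iota^1$ is bijective. Every class in $h^n(V)$ with $n\geq1$ is effaceable. In (F), embed $V$ in the module of all functions $G/U\to V$. In (N), the class dies in $V\otimes\mc O(G/U)$ by Lemma \ref{O}, hence in a finite-dimensional submodule, since $G/U$ is of type $FP_\infty$.

Suppose that $\iota^n$ is bijective on $\mc M$ and that $\gamma\in h^{n+1}(V)$ inflates to zero. Choose $V\to V'$ killing $\gamma$. Then $\gamma$ is the coboundary of some $\eta\in h^n(V'/V)$. The inflation of $\eta$ comes from $H^n(G,V')$, so $\eta$ comes from $h^n(V')$, and $\gamma=0$. This proves (2) and the injectivity of $\iota^2$. Finally, an effaceable class in $H^2(G,V)$ is the coboundary of a class in $H^1(G,V'/V)=h^1(V'/V)$, so it is in the image of $\iota^2$.
\end{proof}

\section{A presentation for \texorpdfstring{$R(G)$}{R(G)}}

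We begin with a two-step version of the Magnus representation. Put
\[P=\Lambda\oplus A\oplus\ext2A.\]
For $\eta\in\ext2A$, let $e(\eta)$ be the automorphism $(\lambda,a,\xi)\mapsto(\lambda,a,\xi+\lambda\eta)$ of $P$. Automorphisms of $P$ act on the right.

\begin{lemma}\label{mu}
The formulas
\begin{align*}
(\lambda,a,\xi)\,\mu(g)&=(g^{-1}\lambda,\ a+g^{-1}\lambda\,dg,\ \xi),\\
(\lambda,a,\xi)\,\mu(g^\psi)&=(\lambda,\ a,\ g\xi+a\wedge dg)
\end{align*}
define a homomorphism $\mu:\chi(G)\to\Aut_\Lambda(P)$. On $D$ we have $\mu=e\circ\theta$, where $\theta:D\to\ext2A$ is a $G$-equivariant homomorphism with $\theta[x,y^\psi]=dx\wedge dy$.
\end{lemma}

\begin{proof}
Each formula defines an action, because $d(xy)=y\,dx+dy$. Direct substitution gives
\[\mu(x)\mu(y^\psi)=\mu(y^\psi)\mu(x)\,e(dx\wedge dy).\]
Taking $x=y$ shows that the relations of $\chi(G)$ hold. Finally, both $\mu(g)$ and $\mu(g^\psi)$ conjugate $e(\eta)$ to $e(g\eta)$.
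\end{proof}

\begin{lemma}\label{Dab}
The map $\theta$ induces an isomorphism $D/D'\simeq\ext2A$, and there is an exact sequence
\[H_2(G')\longrightarrow W\xrightarrow{\ \theta\ }\ext2A\xrightarrow{\ \partial\ }A.\]
In particular, $Z=W\cap D'$ is the kernel of $(\rho,\mu)$ and is a quotient of $H_2(G')$.
\end{lemma}

\begin{proof}
The function $c(x,y)=[x,y^\psi]D'$ is a derivation in each variable, with values in the $\Lambda$-module $D/D'$. It therefore comes from a $\Lambda$-bilinear map $A\times A\to D/D'$. We have $c(x,x)=0$, and so also
\[0=c(xy,xy)=y\,\big(c(x,y)+c(y,x)\big).\]
As the $dx$ generate $A$, the bilinear map is alternating. The resulting map $\ext2A\to D/D'$ is inverse to $\theta$.

The sequence is the five-term sequence of the central extension $1\to W\to D\xrightarrow{\alpha}G'\to1$. Here we embed $G'/G''$ in $A$ by $d$, and use that $d\alpha=\partial\theta$ on $D$, by \eqref{dcomm}.
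\end{proof}

\begin{lemma}\label{free}
Let $F$ be free. There is a unique isomorphism of modules $\tau:T(F)\to W(F)$ with $\theta\tau=\partial$. For $x,y,z\in F$ and $\delta\in D(F)$ we have
\begin{align}
\tau(dx\wedge dy\wedge dz)&=[y,(x^\psi)^{-1}x,z^\psi],\label{id1}\\
[\delta,z]&=[\alpha(\delta),z^\psi]\;\tau(\theta(\delta)\wedge dz),\label{id2}\\
[x^z,(y^z)^\psi]&=[x,y^\psi]^z\;\tau(z\,dx\wedge dy\wedge dz).\label{id3}
\end{align}
\end{lemma}

\begin{proof}
If the $x_i$ form a basis of $F$, any finitely many of the $x_i-1$ form a regular sequence in $\Lambda$. So the Koszul complex is exact in positive degrees, and $\partial$ maps $T(F)$ isomorphically onto the kernel of $\partial:\ext2A\to A$. Since $F'$ is free, Lemma \ref{Dab} shows that $\theta$ maps $W(F)$ isomorphically onto the same kernel. This defines $\tau$.

It also shows that an element of $D(F)$ is determined by its images under $\alpha$ and $\theta$. The three identities clearly hold after applying $\alpha$, so we apply $\theta$. For \eqref{id1}, write $[y,(x^\psi)^{-1}x]=[y,x]\delta_0$, where $\delta_0=[y,(x^\psi)^{-1}]^x$ and $\theta(\delta_0)=dx\wedge dy$. The right-hand side is then $[y,x,z^\psi]^{\delta_0}[\delta_0,z^\psi]$, which maps to
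\[-\partial(dx\wedge dy)\wedge dz+(z-1)\,dx\wedge dy=\partial(dx\wedge dy\wedge dz).\]
Identity \eqref{id2} becomes \eqref{leibniz} with $\xi=\theta(\delta)$ and $a=dz$. Identity \eqref{id3} becomes
\[d(x^z)\wedge d(y^z)=z\,dx\wedge dy+z\,\partial(dx\wedge dy\wedge dz),\]
which follows from \eqref{dcomm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSeq}]
Write $G=F/N$, where $F$ is free on the underlying set of $G$, so that all the constructions below are natural. Put $K=[N,F^\psi]=[F,N^\psi]\leq D(F)$. This subgroup is normalized by $F$ and centralized by $L(F)$, so it is normal in $\chi(F)$. Modulo $K$, both $N$ and $N^\psi$ are normal. Hence the kernel of $\chi(F)\to\chi(G)$ is $KNN^\psi$. Applying $\beta$, we see that this kernel meets $D(F)$ in $K$. Thus $D(G)=D(F)/K$.

Let $J$ be the kernel of $T(F)\to T(G)$. Lemma \ref{kerT} and \eqref{id1} give $\tau(J)\leq K$, so $\tau$ induces a $\Lambda$-linear map $T(G)\to W(G)$. By \eqref{id1} we have $W(F)=R(F)$, so its image is $R(G)=W(F)K/K$. Since $\alpha(K)=[N,F]$, the map $\alpha$ identifies its cokernel with $(N\cap F')/[N,F]=H_2(G)$. Its kernel is identified by $\tau$ with $(W(F)\cap K)/\tau(J)$.

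By \eqref{id3}, for $n\in N$ and $f,z\in F$ we have
\[[n,f^\psi]^{z^\psi}=[n,f^\psi]^z\equiv[n^z,(f^z)^\psi]\pmod{\tau(J)}.\]
Expanding $[nm,f^\psi]$ and $[n,(fg)^\psi]$ now shows that $n\wedge f\mapsto[n,f^\psi]$ defines an epimorphism $N\wedge F\to K/\tau(J)$. Its composite with $\alpha$ is the commutator map. By Section \ref{BL}, it restricts to an epimorphism from $H_3(G)$ onto $(W(F)\cap K)/\tau(J)$. This is $\kappa$.
\end{proof}

The formula $\theta\tau=\partial$ and the identities of Lemma \ref{free} pass from $F$ to $G$. If $G$ is finitely generated, then $T$ is a finitely generated module, and $\ker\tau$ is a finitely generated group because $I$ annihilates it. If $H_2(G)$ is finitely generated as well, then $W$ is a finitely generated $\Lambda$-module.

\begin{proof}[Proof of Theorem \ref{ThmZ}]
An element of $Z$ is killed by $\alpha$ and $\theta$, so it commutes with $G$ by \eqref{id2}. It also commutes with $L$, so it is central. By Lemma \ref{Dab}, $Z$ is a quotient of $H_2(G')$, and $\chi(G)/Z$ embeds in $G^3\times\Aut_\Lambda(P)$. The last factor is residually finite and quasi-linear when $G$ is finitely generated.
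\end{proof}

\begin{proof}[Proof of Corollary \ref{CorFG}]
As $\ker\tau$ is finitely generated, $W$ is a finitely generated group if and only if $T$ and $H_2(G)$ are. A finitely generated $\Lambda$-module is finitely generated over $\Z$ if and only if $\Lambda/\mf p$ is so for each prime $\mf p$ in its support. This holds automatically when $\mf p\supseteq I$. It is therefore enough to show that the supports of $T$ and $\Lambda/\mf e(G)$ contain the same primes $\mf p\not\supseteq I$.

Let $k$ be the residue field of such a prime. Then $\partial:A\otimes k\to k$ is onto; call its kernel $Y$. The Koszul complex of this map is exact, and its cycles in degree $2$ form $\ext2Y$. Hence $T\otimes k\simeq\ext2Y$. This is non-zero exactly when $\dim_k(A\otimes k)\geq3$, that is, when $\mf p\supseteq\mf e(G)$.
\end{proof}

\section{Residual finiteness}

The exact sequence lets us push homomorphisms defined on $W(G)$ down to quotients of $G$.

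\begin{prop}\label{descent}
In either setting, let $C$ be a divisible abelian group with trivial action, for which $\iota^2$ is surjective and $\iota^3$ is injective. Let $\phi:W(G)\to C$ be a homomorphism such that $\phi\tau$ factors through $T(G/U)$ for some $U\in\mc U$. Then $\phi$ factors through $W(G/U_1)$ for some $U_1\in\mc U$.
\end{prop}

\begin{proof}
Since $C$ is divisible, Theorem \ref{ThmSeq} gives a natural exact sequence
\[0\to H^2(G,C)\to\Hom(W(G),C)\to\Hom(T(G),C)\to H^3(G,C).\]
Let $\phi\tau$ be induced by $\phi_1:T(G/U)\to C$. The image of $\phi_1$ in $H^3(G/U,C)$ inflates to zero in $H^3(G,C)$. After shrinking $U$ it is zero, and then $\phi_1=\phi_2\tau$ for some $\phi_2:W(G/U)\to C$. The difference between $\phi$ and the pullback of $\phi_2$ lies in $H^2(G,C)$. It is inflated from $G/U_1$ for some $U_1\leq U$ in $\mc U$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRF}]
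We use setting (F) and first check the hypotheses of Proposition \ref{descent} for $C=\Q/\Z$. Let $C_m\leq C$ be the subgroup of order $m$. A homomorphism $H_2(G)\to C$ has image in some $C_m$, so it comes from $H^2(G,C_m)$. As $G$ is $2$-good, $\iota^2$ is surjective for $C$.

Now take a class in $H^3(G/U,C)$ that inflates to zero in $G$. It comes from some $\gamma\in H^3(G/U,C_m)$. The inflation of $\gamma$ vanishes on $H_3(G)$, so it lies in $\Ext(H_2(G),C_m)$. If $s$ is the exponent of the torsion subgroup of $H_2(G)$, then
\[\Ext(H_2(G),C_m)\to\Ext(H_2(G),C_{ms})\]
is the zero map. Replacing $m$ by $ms$, we may assume that $\gamma$ inflates to zero. By Lemma \ref{shift}(2), $\gamma$ is zero in $h^3(C_m)$. So $\iota^3$ is injective for $C$.

Let $M\leq W$ be normal in $\chi(G)$, and let $w\notin M$. If $w\notin W$, then $w$ survives in a finite quotient of $\chi(G)/W\leq G^3$. Suppose that $w\in W$. Since $W/M$ is a finitely generated module, there are an ideal $\mf a$ of finite index and a homomorphism $\phi:W\to C$ that vanishes on $M+\mf aW$ but not on $w$.

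Let $U$ be the kernel of the action of $G$ on the finite set $P/\mf aP$. Then $dU\subseteq\mf aA$, so $\phi\tau$ factors through $T(G/U)$ by Lemma \ref{kerT}. By Proposition \ref{descent}, $\phi$ factors through $W(G/U_1)$ for some $U_1$ of finite index. In the finite group $\chi(G/U_1)$, the image of $w$ therefore lies outside the image of $M$. This proves the first statement.

By Shapiro's lemma, $2$-goodness passes to subgroups of finite index. This gives one direction of the second statement. For the other, let $G$ be finitely presented and assume the conclusion for all its subgroups $H$ of finite index. Then $G\leq\chi(G)$ is residually finite.

Let $\gamma\in H^2(H,C)$, viewed as a homomorphism $W(H)\to C$ that kills $R(H)$. Its kernel $M$ has finite index in $W(H)$, and is normal in $\chi(H)$ by \eqref{id2}. The finite group $W(H)/M$ embeds in a finite quotient of $\chi(H)/M$. So for some normal $U\leq H$ of finite index, the kernel of $W(H)\to W(H/U)$ lies in $M$. Since $C$ is divisible, $\gamma$ is induced by a homomorphism $W(H/U)\to C$. This kills $R(H/U)$, which is the image of $R(H)$. Thus $\gamma$ is inflated from $H/U$, and it restricts to zero on $U$.

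A class in $H^1(H,C)$ also vanishes on a subgroup of finite index. From the sequence $0\to C_m\to C\to C\to0$, the same follows for classes in $H^2(H,C_m)$. Hence any class in $H^2(G,V)$, with $V$ finite, vanishes on some subgroup $U$ of finite index. It is then killed by $V\to\Coind_U^GV$. By Lemma \ref{shift}(1), $G$ is $2$-good.
\end{proof}

\section{Linearity}

Throughout this section $G$ is virtually compact special. By Haglund and Wise \cite{HW}, some subgroup of finite index in $G$ is a retract of a subgroup of finite index in a finitely generated right-angled Artin group. In particular, $G$ is linear over $\Z$ and of type $FP_\infty$. It is also good \cite{Sch}, so $\chi(G)$ is residually finite by Theorem \ref{ThmRF}.

We need a linear representation of $\chi(G)$ that is faithful on $Z$. It comes from the next proposition, which is a variant of the algebraic goodness of \cite{KPT}. The induction in its proof is modeled on Lorensen's treatment of the profinite case \cite{Lor}.

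\begin{prop}\label{H2O}
We have $H^2(G,\mc O(G))=0$.
\end{prop}

\begin{proof}
The group $H^2(G,\mc O(G))$ is a contravariant functor of $G$, so its vanishing passes to retracts. By Lemma \ref{O}(2), we may assume that $G$ is a right-angled Artin group. We use induction on the number of standard generators, starting with the trivial group.

Let $r:G\to H$ be a retraction onto a subgroup generated by some of the standard generators. The $H$-map
\[\mc O(G)\to\mc O(G)\otimes\mc O(H),\qquad f\mapsto f\otimes1,\]
has the equivariant left inverse $f\otimes f'\mapsto f\cdot(f'\circ r)$. By Lemma \ref{O}(1), its target is a directed union of modules $\mc O(H)^n$. As $H$ is of type $FP_\infty$, we conclude that $H^i(H,\mc O(G))=0$ whenever $H^i(H,\mc O(H))=0$.

Choose a standard generator. Let $G_1$ be generated by the others, and $G_2\leq G_1$ by those adjacent to it. Then $G$ is an HNN extension of $G_1$ over $G_2$, which gives an exact sequence
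\[H^1(G_2,\mc O(G))\to H^2(G,\mc O(G))\to H^2(G_1,\mc O(G)).\]
The first term vanishes by Lemma \ref{O}(3), and the last by induction.
\end{proof}

\begin{prop}\label{Zlin}
There is a homomorphism $\chi(G)\to\GL_n(\Z)$ that is injective on $Z$.
\end{prop}

\begin{proof}
We use setting (N). By Proposition \ref{H2O} and Lemma \ref{O}(1), a class in $H^2(G,V)$ dies in $V\otimes\mc O(G)$, and hence in a finite-dimensional submodule. So all such classes are effaceable. By Lemma \ref{shift}, Proposition \ref{descent} applies with $C=\Q$.

The module $W$ is finitely generated and $IZ=0$. By the Artin--Rees lemma, $Z$ embeds in $W/I^kW$ for some $k$. This quotient is a finitely generated group. Choose homomorphisms $\phi_1,\dots,\phi_s:W/I^kW\to\Q$ with finite common kernel.

Induction using \eqref{dcomm} gives $d(\gamma_{k+1}(G))\subseteq I^kA$, where $\gamma_j(G)$ denotes the lower central series. By Lemma \ref{kerT}, each $\phi_i\tau$ factors through $T(G/\gamma_{k+1}(G))$. Proposition \ref{descent} now gives a virtually nilpotent quotient $G/U$ such that $Z\to\chi(G/U)$ has finite kernel. Since $\chi(G)$ is residually finite, we can make this kernel trivial by intersecting $U$ with a normal subgroup of finite index in $G$.

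The group $\chi(G/U)$ is polycyclic-by-finite \cite{LO}, so it is linear over $\Z$ by the Auslander--Swan theorem \cite{Seg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLin}]
Combining $\rho$ with Proposition \ref{Zlin}, we obtain an integral representation of $\chi(G)$ whose kernel $W_0$ lies in $W$ and meets $Z$ trivially. Thus $\theta$ is injective on $W_0$, and $\chi(G)$ embeds in $\GL_n(\Z)\times\Aut_\Lambda(P)$ for some $n$. So it is quasi-linear.

(1) By Lemma \ref{tors}, applied to $T\to W$ and $W\to\theta(W)$, the torsion subgroups of $T$, $W$ and $\theta(W)$ are all finite or all infinite. If $\chi(G)$ is linear over $\C$, then it is virtually torsion-free by Selberg's lemma. If it is virtually torsion-free, these torsion subgroups are finite.

Suppose now that they are finite. Put $Y=(\ext2A)\otimes\Q$. For each of the finitely many associated primes $\mf p$ of the $\Q Q$-module $Y$, let $B_{\mf p}=(\Q Q)_{\mf p}/\mf p^k(\Q Q)_{\mf p}$. Choose $k$ so large that $\mf p^kY_{\mf p}$ meets the socle of $Y_{\mf p}$ trivially for all these $\mf p$. Then
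\[Y\to\prod_{\mf p}Y\otimes_{\Q Q}B_{\mf p}\]
is injective, since a non-zero kernel would contain an element whose annihilator is one of the $\mf p$.

By Cohen's structure theorem, $B_{\mf p}$ is finite-dimensional over a subfield isomorphic to its residue field. That field is finitely generated over $\Q$, so it embeds in $\C$. Hence the actions on the modules $P\otimes_\Lambda B_{\mf p}$ give a complex representation of $\chi(G)$. An element $w\in W_0$ in its kernel has $\theta(w)$ of finite order, and there are only finitely many such $w$. So $\chi(G)$ has a complex representation with finite kernel. Being residually finite, it has a faithful one.

(2) The second equivalence is Corollary \ref{CorFG}. Abelian subgroups of $\GL_n(\Z)$ are finitely generated \cite{Seg}, so linearity over $\Z$ forces $W$ to be finitely generated.

Conversely, suppose that $W$ is finitely generated, and let $\mf a$ be the annihilator of $\theta(W)$. Then $\Lambda/\mf a$ is finitely generated over $\Z$, and so is each $P/\mf a^kP$. By the Artin--Rees lemma, $\theta(W)\cap\mf a^k\ext2A=0$ for large $k$. For such $k$ the group $W_0$ acts faithfully on $P/\mf a^kP$. The automorphism group of a finitely generated abelian group is linear over $\Z$, and this completes the proof.
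\end{proof}

\section{Examples}

\subsection{Free groups and surface groups}
Let $F$ be free of rank $n$. Then $Z=1$, and $(\rho,\mu)$ is an explicit embedding
\[\chi(F)\hookrightarrow F^3\times\GL_{1+\binom{n+1}{2}}\big(\Z[t_1^{\pm1},\dots,t_n^{\pm1}]\big).\]
The group $\chi(F)$ is torsion-free, since $F^3$ and $W(F)\leq\ext2A$ are. It is linear over $\Z$ exactly when $n\leq2$, because $\mf e(F)=\Lambda$ for $n\leq2$ and $\mf e(F)=0$ otherwise.

Let $G$ be a closed orientable surface group of genus $g\geq2$. Then $A=\Lambda^{2g}/\Lambda v$, where
\[v=\sum_{i=1}^g\big((y_i-1)dx_i-(x_i-1)dy_i\big).\]
The coordinates of $v$ form a regular sequence of length $2g>2$. So exterior multiplication by $v$ embeds $\ext2A$ in $\ext3\Lambda^{2g}$. Since $G'$ is free, $Z=1$ and $W$ is torsion-free. Thus $\chi(G)$ is torsion-free, and it is linear over $\C$ by Theorem \ref{ThmLin}.

\subsection{Two right-angled Artin groups}
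Let $x_1,x_2,x_3$ be a basis of $\Z^3$, and put $\omega=dx_1\wedge dx_2\wedge dx_3$.

\begin{lemma}\label{Z3}
The group $T(\Z^3)$ is infinite cyclic on $\omega$, and $\kappa$ sends a generator of $H_3(\Z^3)$ to $\pm2\omega$.
\end{lemma}

\begin{proof}
Put $X_i=x_i-1$. The module $A$ is defined by the relations $X_j\,dx_i=X_i\,dx_j$, so $T=\ext3A\simeq\Lambda/I$. Put $e_1=dx_2\wedge dx_3$, $e_2=dx_3\wedge dx_1$ and $e_3=dx_1\wedge dx_2$. The defining relations of $\ext2A$ are
\[X_ie_j=0,\qquad X_ie_i+X_je_j=0\qquad(i\neq j).\]
So the $X_ie_i$ all equal one element $u$, and $\ext2A=\Z e_1\oplus\Z e_2\oplus\Z e_3\oplus(\Z/2)u$. Now $\partial\omega=\sum X_ie_i=u$ has order $2$. Since $\theta$ is injective on $W$ by Lemma \ref{Dab}, the kernel of $\tau$ is generated by $2\omega$.
\end{proof}

\begin{prop}
The group $\chi(\Z^3*\Z)$ is not linear over any field.
\end{prop}

\begin{proof}
Let $t$ generate the second free factor. Then $\ext2A$ contains $(\ext2A(\Z^3))[t^{\pm1}]$ as a direct summand. The element $w_1=\tau(\omega)$ has order $2$ and $\theta(w_1)=u$. The element $w_2=\tau(e_3\wedge dt)$ satisfies $\theta(w_2)=(t-1)e_3$. Hence
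\[\langle w_1,t\rangle\simeq(\Z/2)\wr\Z,\qquad\langle w_2,t\rangle\simeq\Z\wr\Z.\]
The first group is not virtually torsion-free, so it is not linear in characteristic $0$. The second is not linear in positive characteristic, where a solvable linear group has a subgroup of finite index whose derived subgroup is torsion.
\end{proof}

\subsection{An obstruction in degree three}
We use a fibre product of the kind introduced by Platonov and Tavgen \cite{PT} and developed by Bridson and Grunewald \cite{BG}. Here the common quotient is chosen to be a homology $3$-sphere.

Let $B$ be Higman's four-generator group. It has no non-trivial finite quotients, and it has a finite acyclic classifying space \cite{DV}. Take $1\neq t\in B$ and put
\[S=(B\times\langle t\rangle)*_{\langle t\rangle\times\langle t\rangle}(\langle t\rangle\times B).\]
This group has a finite classifying space. It is generated by two copies of $B$, so it has no non-trivial finite quotients. The Mayer--Vietoris sequence gives $H_1(S)=H_2(S)=0$ and $H_3(S)\simeq\Z$.

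Represent a generator of $H_3(S)$ by a map from a closed connected oriented $3$-manifold $M_0$. By Boileau and Wang \cite{BW}, some closed hyperbolic $3$-manifold $M$ maps with degree one to the connected sum of $M_0$ and the $3$-torus. Let $\Gamma_1$ be the free product of $\pi_1M$ with a free group of large finite rank. We obtain an epimorphism $\Gamma_1\to S$ and a homomorphism $f:\Gamma_1\to\Z^3$, both inducing isomorphisms on $H_3$.

The Rips construction \cite{Rip} gives an exact sequence $1\to N\to\Gamma_2\to S\to1$, with $N$ finitely generated and $\Gamma_2$ a torsion-free finitely presented $C'(1/6)$ group. In particular $H_3(\Gamma_2)=0$. The group $\Gamma=\Gamma_1\times\Gamma_2$ is virtually compact special \cite{Ago,Wis}.

Let $G\leq\Gamma$ be the fibre product over $S$, with projections $p_1$ and $p_2$. It is linear over $\Z$. It is finitely presented by the asymmetric 1-2-3 theorem \cite{BHMS}, since $N$ is finitely generated, the $\Gamma_i$ are finitely presented and $S$ is of type $F_3$. We identify $N$ with $\ker p_1$.

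\begin{lemma}\label{extend}
Every homomorphism $\phi$ from $G$ to a finite group extends to $\Gamma$.
\end{lemma}

\begin{proof}
Choose a characteristic subgroup $N_0\leq N$ of finite index that is killed by $\phi$. The centralizer of $N/N_0$ in $\Gamma_2/N_0$ has finite index, so it maps onto $S$. This central extension splits because $H_1(S)=H_2(S)=0$. Thus $\Gamma_2/N_0\simeq N/N_0\times S$, and $\phi|_N$ extends to $\phi_2:\Gamma_2\to\phi(N)$.

The maps $\phi$ and $\phi_2p_2$ agree on the normal subgroup $N$, so $\phi(g)\phi_2(p_2g)^{-1}$ centralizes $\phi(N)$ for every $g\in G$. This expression is therefore a homomorphism in $g$. It is trivial on $N$, so it has the form $\phi_1(p_1g)$. The required extension is $(g_1,g_2)\mapsto\phi_1(g_1)\phi_2(g_2)$.
\end{proof}

\begin{lemma}\label{H2inj}
The map $H_2(G)\to H_2(\Gamma)$ is injective.
\end{lemma}

\begin{proof}
The group $S$ acts trivially on $H_1(N)$, whose automorphism group is residually finite. So the LHS spectral sequence of $N\to\Gamma_2\to S$ has $E^2_{p,q}=0$ for $p=1,2$ and $q=0,1$. It gives
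\[H_1(N)\simeq H_1(\Gamma_2),\qquad H_2(N)_S/d^3H_3(S)\simeq H_2(\Gamma_2).\]

Now consider the spectral sequence of $N\to G\to\Gamma_1$. It maps to the degenerate spectral sequence of $\Gamma_2\to\Gamma\to\Gamma_1$, isomorphically on the rows $q=0,1$ of the second page. Hence $d^2$ vanishes on its bottom row, and the comparison map is bijective on $E^\infty_{2,0}$ and $E^\infty_{1,1}$.

It also maps, by $p_2$, to the spectral sequence of $N\to\Gamma_2\to S$, isomorphically on $E^2_{0,2}$ and $E^2_{3,0}$. Hence $d^2:E^2_{2,1}\to E^2_{0,2}$ is zero, and the two differentials $d^3$ into $E^3_{0,2}$ have the same image. So $E^\infty_{0,2}$ maps isomorphically to $H_2(\Gamma_2)$. Thus $H_2(G)\to H_2(\Gamma)$ is injective on each graded piece.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEx}]
By Lemma \ref{H2inj}, the group $\chi(G)/R(G)$ embeds in $\chi(\Gamma)/R(\Gamma)$, which is residually finite by Theorem \ref{ThmRF}. Its subgroup $D/R\simeq G\wedge G$ is then residually finite too.

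The group $G$ contains the kernel of the map from $\Gamma$ onto the perfect group $S\times S$. Hence $G\Gamma''=\Gamma$, and $T(G)\to T(\Gamma)$ is onto. Let $\eta\in T(G)$ be a preimage of $\kappa[M]$, where $[M]\in H_3(\Gamma_1)\leq H_3(\Gamma)$. By Lemma \ref{Z3}, the map $fp_1$ sends $\eta$ to $\pm2\omega\neq0$ in $T(\Z^3)$.

On the other hand, $H_3(G)\to H_3(\Gamma_1)\simeq H_3(S)$ factors through $H_3(\Gamma_2)=0$. So $fp_1$ kills $\kappa H_3(G)$. It follows that $\eta\notin\kappa H_3(G)$, and $w=\tau(\eta)$ is a non-trivial element of $\chi(G)$.

The image of $w$ in $\chi(\Gamma)$ is $\tau\kappa[M]=1$. By Lemma \ref{extend}, the map $\chi(G)\to\chi(G/U)$ factors through $\chi(\Gamma)$ for every normal $U$ of finite index. Hence $w$ dies in every finite quotient of $\chi(G)$.
\end{proof}

\section{Lie algebras}

Let $\mf g$ be a Lie algebra over a field $k$ of characteristic different from $2$. Define $\chi(\mf g)$, $L$, $D$, $W$ and $R$ as in \cite{Men2}. Again $[L,D]=0$ and $[x,y^\psi]=[x^\psi,y]$. Define $\Lambda$, $A$, $T(\mf g)$ and $\mf e(\mf g)$ as before, with enveloping algebras in place of group rings. Thus $\Lambda$ is the symmetric algebra of $\mf g/\mf g'$, and
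\[\partial(dx)=x,\qquad d[x,y]=y\,dx-x\,dy.\]

\begin{theorem}
There is a natural exact sequence
\[H_3(\mf g;k)\xrightarrow{\ \kappa\ }T(\mf g)\xrightarrow{\ \tau\ }W(\mf g)\to H_2(\mf g;k)\to0,\]
where $\kappa$ is induced by $j(x\wedge y\wedge z)=dx\wedge dy\wedge dz$ on Chevalley--Eilenberg chains. If $\mf g$ is finitely generated, then $W(\mf g)$ is finite-dimensional if and only if $H_2(\mf g;k)$ and $\Lambda/\mf e(\mf g)$ are.
\end{theorem}

\begin{proof}
The formulas
\[(\lambda,a,\xi)x=(-x\lambda,\lambda\,dx,0),\qquad(\lambda,a,\xi)x^\psi=(0,0,x\xi+a\wedge dx)\]
make $P$ a right $\chi(\mf g)$-module. They yield $\theta:D\to\ext2A$ with $\theta[x,y^\psi]=dx\wedge dy$ and $\theta[\delta,x]=x\theta(\delta)$. Lemma \ref{Dab} holds with the same proof.

Write $\mf g=\mf f/\mf n$ with $\mf f$ free. Since $\mf f'$ is free by the Shirshov--Witt theorem, we obtain an isomorphism $\tau:T(\mf f)\to W(\mf f)$ as in Lemma \ref{free}. Define $c(x\wedge y)=[x,y^\psi]$, and let
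\[b(x\wedge y\wedge z)=[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y\]
be the Chevalley--Eilenberg boundary. Applying $\alpha$ and $\theta$ verifies the identities
\begin{gather*}
\tau(dx\wedge dy\wedge dz)=[[y,x-x^\psi],z^\psi],\\
[\delta,z]=[\alpha(\delta),z^\psi]+\tau(\theta(\delta)\wedge dz),\qquad cb=-2\tau j.
\end{gather*}
The third shows that $j$ kills boundaries for $\mf f$, and hence for $\mf g$.

As for groups, $D(\mf g)=D(\mf f)/K$, where $K$ is the ideal generated by $[\mf n,\mf f^\psi]$. Let $J$ be the kernel of $T(\mf f)\to T(\mf g)$, and let $Y$ be the span of the chains $n\wedge x$ with $n\in\mf n$. The first two identities give $K=c(Y)+\tau(J)$. So $\tau$ induces a map $T(\mf g)\to W(\mf g)$, with cokernel $(\mf n\cap\mf f')/[\mf n,\mf f]=H_2(\mf g;k)$ and with kernel isomorphic to $(K\cap W(\mf f))/\tau(J)$.

For $\xi\in Y$, the element $c(\xi)$ lies in $W(\mf f)$ exactly when $\xi$ is a cycle. Since $H_2(\mf f;k)=0$, this means that $\xi=b\eta$ for some $\eta$, and then $c(\xi)=-2\tau j(\eta)$. Moreover, $b\eta\in Y$ if and only if $\eta$ maps to a $3$-cycle of $\mf g$. Thus the kernel of $\tau$ is the image of $\kappa$.

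The last statement follows from the proof of Corollary \ref{CorFG}, with $k$ in place of $\Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ago} I. Agol, \emph{The virtual Haken conjecture}, Doc. Math. 18 (2013), 1045--1087.

\bibitem{TRK} A. Anjos Teixeira, L. Barroso Rocha and D. H. Kochloukova, \emph{On the residual finiteness of the non-abelian tensor square $G\otimes G$, the non-abelian exterior square $G\wedge G$ and the weak commutativity construction $\mc X(G)$}, arXiv:2609.34057.

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{$3$-manifold groups}, European Mathematical Society, 2015.

\bibitem{BOO} R. Bastos, R. de Oliveira and G. Ortega, \emph{Structural results on the weak commutativity construction}, arXiv:2506.12146.

\bibitem{BW} M. Boileau and S. Wang, \emph{Non-zero degree maps and surface bundles over $S^1$}, J. Differential Geom. 43 (1996), 789--806.

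\bibitem{BG} M. R. Bridson and F. J. Grunewald, \emph{Grothendieck's problems concerning profinite completions and representations of groups}, Ann. of Math. 160 (2004), 359--373.

\bibitem{BHMS} M. R. Bridson, J. Howie, C. F. Miller III and H. Short, \emph{On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. 135 (2013), 891--933.

\bibitem{BK1} M. R. Bridson and D. H. Kochloukova, \emph{Weak commutativity and finiteness properties of groups}, Bull. Lond. Math. Soc. 51 (2019), 168--180.

\bibitem{BK2} M. R. Bridson and D. H. Kochloukova, \emph{Weak commutativity, virtually nilpotent groups, and Dehn functions}, Comment. Math. Helv. 99 (2024), 1--37.

\bibitem{BrL} R. Brown and J.-L. Loday, \emph{Van Kampen theorems for diagrams of spaces}, Topology 26 (1987), 311--335.

\bibitem{Del} P. Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris S\'er. A 287 (1978), 203--208.

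\bibitem{DV} E. Dyer and A. T. Vasquez, \emph{Some small aspherical spaces}, J. Austral. Math. Soc. 16 (1973), 332--352.

\bibitem{Ell} G. J. Ellis, \emph{Non-abelian exterior products of groups and exact sequences in the homology of groups}, Glasgow Math. J. 29 (1987), 13--19.

\bibitem{GRS} N. Gupta, N. Rocco and S. Sidki, \emph{Diagonal embeddings of nilpotent groups}, Illinois J. Math. 30 (1986), 274--283.

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{KPT} L. Katzarkov, T. Pantev and B. To\"en, \emph{Algebraic and topological aspects of the schematization functor}, Compos. Math. 145 (2009), 633--686.

\bibitem{KS} D. H. Kochloukova and S. Sidki, \emph{On weak commutativity in groups}, J. Algebra 471 (2017), 319--347.

\bibitem{LO} B. C. R. Lima and R. N. Oliveira, \emph{Weak commutativity between two isomorphic polycyclic groups}, J. Group Theory 19 (2016), 239--248.

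\bibitem{Lor} K. Lorensen, \emph{Groups with the same cohomology as their profinite completions}, J. Algebra 320 (2008), 1704--1722.

\bibitem{Men1} L. A. de Mendon\c ca, \emph{The weak commutativity construction for Lie algebras}, arXiv:1808.10303.

\bibitem{Men2} L. A. de Mendon\c ca, \emph{Weak commutativity and nilpotency}, arXiv:2001.06903.

\bibitem{PT} V. P. Platonov and O. I. Tavgen, \emph{Grothendieck's problem on profinite completions and representations of groups}, K-Theory 4 (1990), 89--101.

\bibitem{Rip} E. Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982), 45--47.

\bibitem{Roc} N. R. Rocco, \emph{On weak commutativity between finite $p$-groups, $p$ odd}, J. Algebra 76 (1982), 471--488.

\bibitem{Sch} K. Schreve, \emph{The strong Atiyah conjecture for virtually cocompact special groups}, Math. Ann. 359 (2014), 629--636.

\bibitem{Seg} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

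\bibitem{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Sid} S. Sidki, \emph{On weak permutability between groups}, J. Algebra 63 (1980), 186--225.

\bibitem{Weh} B. A. F. Wehrfritz, \emph{Automorphism groups of Noetherian modules over commutative rings}, Arch. Math. 27 (1976), 276--281; see also \emph{Lectures around complete local rings}, Queen Mary College Mathematics Notes, 1979.

\bibitem{Wis} D. T. Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. 14 (2004), 150--214.

\end{thebibliography}

\end{document}
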